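\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\AA}{\mathbb A}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
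\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\title[A point can be rationally equivalent to zero]{An ordinary point can be rationally equivalent to zero on a stack with proper good moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every proper variety of dimension at least two is the good moduli space of an integral Artin stack on which an ordinary point is rationally equivalent to zero. Hence the theorem of Edidin, Geraschenko and Satriano on the non-existence of degree maps holds with no compatibility hypothesis at all.
\end{abstract}
\maketitle

Artin stacks of finite type over a field have Chow groups \cite{Vis,EG,Kre}, and a 0-cycle class on a proper Deligne--Mumford stack has a rational degree. When stabilizers are infinite, the usual substitute for properness is the existence of a proper good moduli space \cite{Alp}. Call a closed point with trivial stabilizer \emph{ordinary}. Edidin, Geraschenko and Satriano \cite[Theorem 1]{EGS} proved that no group $G$ admits homomorphisms $\deg_\Y\colon A_0(\Y)\to G$, one for each stack $\Y$ with proper good moduli space, such that
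\begin{enumerate}[(i)]
\item\label{point} ordinary points have non-zero degree, and
\item\label{compat} $\deg_\Y\circ\, i_*=\deg_\Z$ whenever $i\colon\Z\to\Y$ is a closed immersion.
\end{enumerate}

Their proof compares automorphisms of several closed substacks of a smooth toric stack, so it does not rule out a degree on any one stack. There are in fact positive results for one stack at a time. Edidin and More \cite{EM} define a degree on smooth toric stacks by pulling back to a Deligne--Mumford stack. Edidin and Rydh \cite{ER}, generalizing Kirwan \cite{Kir}, provide such a Deligne--Mumford stack for every smooth stack with properly stable good moduli space. Edidin and Satriano \cite[Theorem 1.1]{ES} deduce that the rational operational Chow ring of the good moduli space then injects into the rational Chow ring of the stack.

One could therefore hope that every stack has a degree map, and that only their compatibility fails. We prove that this is not so: condition (\ref{point}) is contradictory by itself (Theorem \ref{thm:main}). We also show that condition (\ref{compat}) by itself forces all degrees to vanish, even among smooth toric stacks birational to their good moduli spaces (Theorem \ref{thm:zero}). Finally, we check in characteristic zero that our examples have the least possible dimension and stabilizer dimension, and that no example can be smooth or a global quotient (Theorem \ref{thm:sharp}).

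Stacks are of finite type over a field $k$ and have affine diagonal, and $A_*$ denotes Kresch's Chow groups with integer coefficients. Varieties are integral and separated. Curves and surfaces in a variety are closed subvarieties.

\begin{theorem}\label{thm:main}
Let $X$ be a proper variety of dimension at least $2$ over a field $k$, and let $F$ be a non-empty finite set of closed points in an affine open subset of $X$. Assume that $X$ is regular at the points of $F$, or that $k$ is algebraically closed. Then there are an integral Artin stack $\X$ and a good moduli space morphism $\pi\colon\X\to X$ such that
\begin{enumerate}[{\rm (a)}]
\item $\pi$ is an isomorphism over the complement of a one-dimensional closed set $C$ disjoint from $F$;
\item $[x]=0$ in $A_0(\X)$ for every $x\in F$;
\item Zariski locally on $X$, the stack $\X$ is the quotient of an affine variety by $\GG_m^2$;
\item $\X$ is normal if $X$ is normal, and $\X$ is regular outside finitely many fibers if $X$ is regular.
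\end{enumerate}
Specifically, over every field there is a normal two-dimensional stack, with good moduli space $\PP^2$, flat over $\PP^2$, and regular outside a finite set, on which every ordinary point is rationally equivalent to zero.
\end{theorem}

\begin{notation}\label{not}
Let $M=\ZZ e_1\oplus\ZZ e_2$ and $T=\Spec k[M]=\GG_m^2$. Write $\chi^m\in k[M]$ for the character $m$. Consider the following elements of $\SL_2(\ZZ)$:
\[
g_1=\smat{1&0\\0&1},\quad g_2=\smat{0&-1\\1&-1},\quad g_3=\smat{-1&1\\-1&0},\quad
g_4=\smat{1&1\\0&1},\quad g_5=\smat{1&0\\1&1}.
\]
Let $\sigma_i\subset\RR^2$ be the cone spanned by the columns of $g_i$. Then $\sigma_1,\sigma_2,\sigma_3$ are the maximal cones of a complete fan $\Sigma_0$, while $\sigma_4$ and $\sigma_5$ subdivide $\sigma_1$. Put
\[
h(m_1,m_2)=\max(0,-m_1,-m_2),\qquad h_i=h\circ g_i^{-1}.
\]
The function $h_i$ is non-negative and vanishes exactly on $\sigma_i$. Moreover
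\[
\delta_i(m,m'):=h_i(m)+h_i(m')-h_i(m+m')\ge0,
\]
with equality if and only if $m$ and $m'$ lie in a common cone of $g_i\Sigma_0$. Let $\Sigma$ be the coarsest common refinement of the five fans $g_i\Sigma_0$.

Given non-zero ideal sheaves $I_1,\dots,I_r$ on a variety $U$, with $r\le5$, set $J_m=\prod_i I_i^{h_i(m)}$. Since $\delta_i\ge0$, the sum $\bigoplus_m J_m\chi^m$ is a subalgebra of $\cO_U[M]$. It is finitely generated by Gordan's lemma, applied to each cone of $\Sigma$. Let $\cR$ be its integral closure in $\cO_U[M]$. This is a graded algebra, and it is finitely generated by finiteness of normalization. Since $J_{nm}=J_m^n$ for $n\ge0$, we have $\cR=\bigoplus_m\overline{J_m}\chi^m$, where the bar denotes integral closure of ideals. Define
\[
\X(U;I_1,\dots,I_r)=[\Spec_U\cR/T].
\]
This integral stack has good moduli space $U$, because $\cR_0=\cO_U$. It is isomorphic to $U$ away from $V(I_1\cdots I_r)$, and it is normal if $U$ is.
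\end{notation}

For example, take $r=1$ and $I=I_1$, and put $a=\chi^{e_1}$ and $b=\chi^{e_2}$. Then
\[
\textstyle\bigoplus_m I^{h(m)}\chi^m=\cO_U[a,\,b,\,I/ab].
\]
Inverting $ab$ gives $\cO_U[M]$, and the quotient by $a$ or by $b$ is a polynomial ring in one variable over $\bigoplus_n I^n/I^{n+1}$. If $U$ and $V(I)$ are regular, this algebra is therefore regular. It then equals $\cR$, so $\X(U;I)$ is regular.

For invertible ideals, algebras of this form are those attached to polyhedral divisors by Altmann and Hausen \cite{AH}. We glue them by automorphisms of $T$, following the construction of a non-isotrivial torus over a nodal curve in \cite[Exp.~X, 1.6]{SGA3}. The idea of comparing isomorphic copies of $[\AA^2/\GG_m^2]$ comes from \cite{EGS}. The main work below is to make such copies rationally equivalent.

\begin{proof}[Proof of Theorem \ref{thm:main}]
All rational equivalences will be sums of divisors of rational functions on one-dimensional integral closed substacks of $\X$. They hold in the na\"ive Chow group, hence also in $A_0(\X)$ \cite[Theorem 2.1.12]{Kre}.

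\emph{Step 1: moving the points.}
Fix an affine open $W\supseteq F$. For each $x\in F$, choose a curve $B_x$ through $x$ which meets the regular locus of $X$ and whose normalization has a point $\tilde x$ over $x$ with $k(\tilde x)=k(x)$. If $x$ is regular, all but one of a regular system of parameters cut out such a curve near $x$. If $k$ is algebraically closed, any curve through $x$ not contained in the singular locus will do.

Let $B_x^\circ\subseteq (B_x\cap W)\setminus F$ be a dense open set along which both $B_x$ and $X$ are regular, and which meets no curve $B_{x'}$ different from $B_x$. Its complement in the normalization of $B_x$ is finite. By weak approximation, some $\phi_x\in k(B_x)^*$ has a simple zero at $\tilde x$ and is a unit at all other points of this complement. Thus
\begin{equation}\label{move}
\dv(\phi_x)=[x]-\sum_{p\in B_x^\circ}n_{x,p}[p].
\end{equation}
Let $P$ be the finite set of points $p$ with $n_{x,p}\ne0$ for some $x$. It is non-empty because $X$ is proper. Each $p\in P$ lies on just one of the distinct curves $B_x$, which we call $B_p$.

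\emph{Step 2: the set $C$.}
Fix $p\in P$. Choose regular parameters $u,v,t_3,\dots,t_n$ of $\cO_{X,p}$ such that $B_p=V(v,t_3,\dots,t_n)$ near $p$. Let $S_p\supset B_p$ be the surface given near $p$ by $t_3=\dots=t_n=0$. By the Chinese remainder theorem, there are $f_1,\dots,f_5\in\cO(W)$, depending on $p$, which take the value $1$ at every point of $(F\cup P)\setminus\{p\}$ and satisfy
\[
f_1\equiv u,\qquad f_i\equiv v-u^i\quad(2\le i\le5)\qquad\pmod{\mathfrak m_p^6}.
\]
Near $p$, the function $f_i$ cuts out on $S_p$ a curve $C_{p,i}$ which is regular at $p$. For $i\ge2$, the functions $f_1,f_i$ generate the maximal ideal of $\cO_{S_p,p}$. The six curves $B_p,C_{p,1},\dots,C_{p,5}$ are distinct, since their equations on $S_p$ generate distinct ideals modulo $\mathfrak m_p^6$.

Let $C_p\subset X$ be the union of the images of all zero and polar divisors of $f_1,\dots,f_5$ on the normalization of $S_p$. Then $C_p\cap(F\cup P)=\{p\}$. Put $C=\bigcup_{p\in P}C_p$, with its reduced structure. Choose an affine neighborhood $U_p\subseteq W$ of $p$ so small that
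\begin{itemize}
\item $U_p\cap P=\{p\}$, and $S_p$, $B_p$ and the $C_{p,i}$ are regular in $U_p$;
\item writing $S_p\cap U_p=\Spec A$, we have $C_{p,i}\cap U_p=\Spec A/(f_i)$;
\item $C\cap U_p$ is the union of these five curves, and any two of them meet only at $p$.
\end{itemize}

\emph{Step 3: the stack.}
Write $I_Y$ for the ideal of a closed subscheme $Y$, and consider the charts
\[
\X_0=\X(X\setminus P;\,I_C),\qquad \X_p=\X(U_p;\,I_{C_{p,1}},\dots,I_{C_{p,5}})\quad(p\in P).
\]
The open sets $U_{p,i}=U_p\setminus\bigcup_{j\ne i}C_{p,j}$ cover $U_p\setminus\{p\}$. Over $U_{p,i}$, the algebras of $\X_0$ and $\X_p$ are
\[
\bigoplus_m\overline{I_{C}^{\,h(m)}}\,\chi^m\qquad\text{and}\qquad\bigoplus_m\overline{I_{C}^{\,h_i(m)}}\,\chi^m.
\]
The automorphism $\chi^m\mapsto\chi^{g_im}$ of $\cO[M]$ carries the first onto the second. Together with the corresponding automorphism of $T$, it identifies $\X_0$ with $\X_p$ over $U_{p,i}$.

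For $i\ne j$ we have $U_{p,i}\cap U_{p,j}=U_p\setminus C$. Over this set both stacks are the scheme $U_p\setminus C$, and both identifications are its identity. So the five identifications glue to an isomorphism over $U_p\setminus\{p\}$. Use it to glue $\X_p$ to $\X_0$, for one $p$ after another. The result is an integral stack $\X$ with a morphism $\pi\colon\X\to X$ which restricts to $\X_0$ over $X\setminus P$ and to $\X_p$ over $U_p$.

Being a good moduli space morphism and having affine diagonal are local on the target, so $\pi$ has both properties. As $X$ is separated, $\X$ has affine diagonal. Assertions (a), (c) and (d) follow from Notation \ref{not} and the example after it, since $C$ is regular outside a finite set.

\emph{Step 4: some closed substacks.}
Let $Y\subset X$ be a curve. In each chart, the image of $\cR$ in $\cO_Y[M]$ defines a closed substack. The gluing maps come from automorphisms of $M$, so these patch to an integral closed substack $\X_Y\subset\X$ lying over $Y$.

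If $Y\not\subseteq C$, then $\X_Y$ is the closure of $Y\setminus C$. Suppose that $Y$ is a component of $C$. Since $\overline{I_C^n}\subseteq I_C$ for $n\ge1$, the algebra of $\X_Y$ in the chart $\X_0$ is $\cO_{Y\setminus P}[\sigma_1\cap M]$. Hence
\[
\X_Y|_{Y\setminus P}=(Y\setminus P)\times[\AA^2/T].
\]
Its fiber over a closed point $y\in Y\setminus P$ is defined by the image of $\cR$ in $k(y)[M]$. This closed substack $\cQ_y\subset\X$ does not depend on the component $Y$ through $y$. In both cases $\X_Y$ has dimension one and function field $k(Y)$.

We now compute fibers over $p\in P$. The ideal $J_mA$ is principal in the normal domain $A$, hence integrally closed, so $\overline{J_m}A=J_mA$. The image of the algebra of $\X_p$ in $A[M]$ is therefore free over $A$, with basis and multiplication
\[
\epsilon_m=\prod_{j=1}^5 f_j^{h_j(m)}\cdot\chi^m,\qquad
\epsilon_m\epsilon_{m'}=\prod_{j=1}^5 f_j^{\delta_j(m,m')}\cdot\epsilon_{m+m'}.
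\]
Let $(Y,\rho)$ be either $(B_p,\RR^2)$ or $(C_{p,i},\sigma_i)$. No $f_j$ vanishes identically on $B_p$, and only $f_i$ does so on $C_{p,i}$. Thus $\epsilon_m$ has non-zero image in $\cO_Y[M]$ exactly when $m\in\rho$. It follows that over $U_p$ the algebra of $\X_Y$ is the free $\cO_Y$-module on the $\epsilon_m$ with $m\in\rho\cap M$. In particular, $\X_Y\to Y$ is flat over $Y\cap U_p$.

In the fiber over $p$, the product $\epsilon_m\epsilon_{m'}$ is $\epsilon_{m+m'}$ if $m$ and $m'$ lie in a common cone of $\Sigma$, and is zero otherwise. The fiber ring therefore embeds in $\prod_\tau k(p)[\tau\cap M]$ and surjects onto each factor, where $\tau$ runs over the two-dimensional cones of $\Sigma$ contained in $\rho$. So the fiber is reduced, and its components are the zero-dimensional stacks
\[
\Z_{p,\tau}=[\Spec k(p)[\tau\cap M]/T].
\]
As a closed substack of $\X$, the component $\Z_{p,\tau}$ depends only on $p$ and $\tau$. The cycle of the fiber of $\X_Y$ over $p$ is thus
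\[
\mu_p(\rho):=\sum_{\tau\subseteq\rho}[\Z_{p,\tau}].
\]
The two subdivisions in Notation \ref{not} give equalities of cycles
\begin{equation}\label{additive}
\mu_p(\sigma_1)=\mu_p(\sigma_4)+\mu_p(\sigma_5),\qquad
\mu_p(\RR^2)=\mu_p(\sigma_1)+\mu_p(\sigma_2)+\mu_p(\sigma_3).
\end{equation}

\emph{Step 5: the five cones have the same class.}
We use the reciprocity law for tame symbols (\cite[Lemma 3.3]{Ros}, applied to Milnor $K$-theory). Let $f,g$ be non-zero rational functions on a normal surface. For a prime divisor $D$, put
\[
\partial_D(f,g)=(-1)^{\ord_Df\,\ord_Dg}\,\bigl(f^{\ord_Dg}/g^{\ord_Df}\bigr)\big|_D\in k(D)^*.
\]
The law states that $\sum_D\dv(\partial_D(f,g))=0$ as a cycle.

Fix $p$ and $i\ge2$, and apply this to $(f_1,f_i)$ on the normalization of $S_p$. The symbol is $1$ unless $D$ maps onto a component $Y$ of $C_p$. Let $\psi_Y\in k(Y)^*$ be the product of the norms of $\partial_D(f_1,f_i)$ over all $D$ mapping onto $Y$. Pushing forward to $X$ gives
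\begin{equation}\label{recip}
\sum_{Y\subseteq C_p}\dv(\psi_Y)=0\quad\text{in }Z_0(X).
\end{equation}
The surface $S_p$ is already normal near $p$. So on the components through $p$, the function $\psi_Y$ is $f_i^{-1}$ for $Y=C_{p,1}$, is $f_1$ for $Y=C_{p,i}$, and is $1$ on the other three. The first two have orders $-1$ and $1$ at $p$.

Now regard $\psi_Y$ as a rational function on $\X_Y$. By Step 4, $\X_Y\to Y$ is flat of relative dimension zero, so the divisor of $\psi_Y$ on $\X_Y$ is the pullback of its divisor on $Y$. Since $C_p\cap P=\{p\}$, we obtain
\[
\sum_{Y\subseteq C_p}\dv_{\X_Y}(\psi_Y)=\mu_p(\sigma_i)-\mu_p(\sigma_1)+\sum_{y\in C_p\setminus\{p\}}\Bigl(\sum_{Y\ni y}\ord_y\psi_Y\Bigr)[\cQ_y].
\]
The inner sums vanish by (\ref{recip}). Hence the five cycles $\mu_p(\sigma_i)$ have a common class $\theta\in A_0(\X)$. The first equation of (\ref{additive}) says that $\theta=2\theta$, so $\theta=0$. The second then gives
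\begin{equation}\label{fiber}
\mu_p(\RR^2)=3\theta=0\quad\text{in }A_0(\X).
\end{equation}

\emph{Step 6: conclusion.}
Let $x\in F$ and $B=B_x$, and regard $\phi_x$ as a rational function on $\X_B$. Over $B\setminus(\{x\}\cup P)$, both $\phi_x$ and $\phi_x^{-1}$ are integral over $\cO_B$. They are therefore regular on the normalization of $\X_B$ over this set, and the divisor of $\phi_x$ has no component there. The morphism $\X_B\to B$ is an isomorphism near $x$. Near each $p\in P\cap B$ it is flat, with fiber cycle $\mu_p(\RR^2)$. So (\ref{move}) gives
\[
\dv_{\X_B}(\phi_x)=[x]-\sum_p n_{x,p}\,\mu_p(\RR^2).
\]
By (\ref{fiber}), $[x]=0$. This proves (b).

For the last assertion, take $X=\PP^2$ and $F=\{x\}$ with $x$ a rational point. All the ideals $J_m$ are invertible, so $\pi$ is flat. The fiber over $p\in P$ is $\bigcup_\tau\Z_{p,\tau}$. The fiber over a closed point of $C\setminus P$ is the quotient of $V(abc)\subset\AA^3$ by $T$, acting with weights $e_1,e_2,-e_1-e_2$. These fibers are finite sets, so $\X$ is regular outside a finite set. In each of them the only closed point has stabilizer $T$. Thus the ordinary points of $\X$ are the closed points $y\in\PP^2\setminus C$.

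For such a point $y\ne x$, choose a line $\PP^1_{k(y)}\to\PP^2$ sending $0$ to $y$ and $\infty$ to $x$, and let $Y$ be its image. The norm to $k(Y)$ of the coordinate on $\PP^1_{k(y)}$ has divisor $[y]-[k(y):k][x]$. On the normalization of $Y$, its zeros and poles lie over $x$ and $y$. As above, it has the same divisor on $\X_Y$. Hence $[y]=[k(y):k][x]=0$.
\end{proof}

We next drop condition (\ref{point}) instead. Say that an integral stack is \emph{birational to its good moduli space} if the map to that space is an isomorphism over a dense open set. The proof in \cite{EGS} applies (\ref{compat}) to a substack without this property. Part (b) below shows that excluding such stacks does not help.

\begin{theorem}\label{thm:zero}
Let $k$ be any field.
\begin{enumerate}[{\rm (a)}]
\item Every stack $\Y$ with proper good moduli space has a closed immersion $i\colon\Y\to\Y'$ into another such stack for which $i_*\colon A_*(\Y)\to A_*(\Y')$ is zero.
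\item Let $\mathfrak C$ be the class of stacks with proper good moduli space which have any chosen subset of the following properties: smooth, quotient stack, toric, birational to the good moduli space. If homomorphisms $\deg_\Y\colon A_0(\Y)\to G$ to a group $G$, for $\Y\in\mathfrak C$, satisfy {\rm(\ref{compat})} for closed immersions between members of $\mathfrak C$, then they are all trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
We use exterior products of Chow classes \cite{Kre}. For (a), let $\X$ be the stack over $\PP^2$ from Theorem \ref{thm:main}, with its rational ordinary point $x$. The closed immersion $\Y\times\{x\}\to\Y\times\X$ sends $\alpha$ to $\alpha\times[x]=0$.

For (b), let $T$ act on $\PP^5$ with the following weights:
\[
\begin{array}{c|cccccc}
\text{coordinate}&t&a&b&c&a'&b'\\ \hline
\text{weight}&0&e_1&e_2&-e_1-e_2&-e_1&-e_2
\end{array}
\]
The ring of invariants is $k[t,abc,aa',bb']$. Put
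\[
\cP=[(\PP^5\setminus V(t,abc,aa',bb'))/T],\qquad \cP_3=V(a',b')\subset\cP,\qquad \cP_4=V(c)\subset\cP.
\]
These are smooth toric stacks with projective good moduli spaces. Each is birational to its good moduli space, as one sees by inverting the invariant generators which do not vanish identically on it. So $\mathfrak C$ is closed under products with each of them. Let $\cQ=\cP_3\cap\cP_4\cong[\AA^2/T]$.

On $\cP_3$, the rational ordinary point $x_3=V(abc-t^3)$ is rationally equivalent to $V(abc)$. The latter is a reduced union of three components, one of which is $\cQ$. The cyclic permutation of $(a,b,c)$, together with the matching automorphism of $T$, defines an automorphism of $\cP_3$ which permutes them transitively.

On $\cP_4$, the rational ordinary point $x_4=V(aa'-t^2,bb'-t^2)$ and the substack $V(aa',bb')$ both have class $c_1(\cO(2))^2\cap[\cP_4]$. The latter is a reduced union of four components, one of which is $\cQ$. The automorphism defined by the cyclic permutation of $(a,b,a',b')$ permutes them transitively.

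Let $\Y\in\mathfrak C$ and $\alpha\in A_0(\Y)$, and put $\theta=\deg_{\Y\times\cP}(\alpha\times[\cQ])$. Write the subgroup generated by $\theta$ additively. For $n=3$ and for $n=4$, condition (\ref{compat}) gives
\[
\deg_\Y(\alpha)=\deg_{\Y\times\cP_n}(\alpha\times[x_n])=n\deg_{\Y\times\cP_n}(\alpha\times[\cQ])=n\theta.
\]
So $3\theta=4\theta$, and $\deg_\Y(\alpha)=0$.
\end{proof}

It remains to see that Theorem \ref{thm:main} is sharp. The arguments for this use standard tools. The smooth case is essentially contained in \cite{EM,ER,ES}, the quotient case is the shifting trick of \cite{GS}, and part (b) averages the two sides of a variation of GIT.

\begin{theorem}\label{thm:sharp}
Let $k$ be algebraically closed of characteristic zero.
\begin{enumerate}[{\rm (a)}]
\item Let $\X$ have proper good moduli space $X$. Suppose that $\X$ is smooth, or that $\X$ is a quotient stack, or that $\X$ is integral and $\dim X\le1$. Then some homomorphism $A_0(\X)\to\QQ$ sends every ordinary point to $1$.
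\item On the class of stacks with proper good moduli space and stabilizers of dimension at most $d$, there are $\QQ$-valued degree maps satisfying {\rm(\ref{point})} and {\rm(\ref{compat})} if and only if $d\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\pi\colon\X\to X$ be the good moduli space morphism. By \cite[Theorem 4.12]{AHR}, for each closed point $x\in\X$ with stabilizer $H$ there is an \'etale neighborhood $X'\to X$ of $\pi(x)$ with
\begin{equation}\label{luna}
\X\times_XX'=[\Spec R/H],\qquad X'=\Spec R^H.
\end{equation}
The group $H$ is reductive. If $x$ is ordinary, (\ref{luna}) shows that $\pi$ is an isomorphism over a neighborhood of $\pi(x)$. Recall also that the rational Chow groups of a Deligne--Mumford stack are the na\"ive ones \cite[Theorem 2.1.12(ii)]{Kre}. They therefore have proper pushforwards, and a degree $\int$ when the stack is proper \cite{Vis}. In (a) we may assume that $\X$ is connected and has an ordinary point.

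Suppose that $\X$ is smooth. It is properly stable, so \cite[Theorem 2.11]{ER} gives a morphism $f\colon\X'\to\X$ from a smooth proper Deligne--Mumford stack. It is a composite of open immersions and blow-ups in smooth centers, and is an isomorphism over an open set containing all ordinary points. Using the l.c.i.\ pullback \cite[Theorem 2.1.12(xi)]{Kre}, take $\alpha\mapsto\int_{\X'}f^!\alpha$.

Suppose that $\X=[Z/\GL_n]$ for an algebraic space $Z$. Let $\mathbf D\subseteq\mathbf B\subseteq\GL_n$ be the diagonal and upper triangular subgroups, and let $q\colon\cF=[Z/\mathbf B]\to\X$ be the flag bundle, of relative dimension $r$. The map $Z\to X$ is cohomologically affine, hence affine. So $Z$ embeds equivariantly in a representation \'etale locally on $X$, and only finitely many subgroups of $\mathbf D$ occur as stabilizers $\mathbf D_z$. Choose a character of $\mathbf D$ which is non-trivial on every non-trivial $\mathbf D_z^0$ and whose line bundle $L$ on $\cF$ is $q$-ample.

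Let $\cF^{ss}\subseteq\cF$ be the open locus where some section of a positive power of $L$, defined \'etale locally on $X$, does not vanish. It contains the whole fiber over each ordinary point, and it has a good moduli space proper over $X$ \cite[Proposition 3.4]{ER}. Suppose a closed point of $\cF^{ss}$ had infinite stabilizer. That stabilizer is reductive, so it contains a non-trivial torus, which is conjugate in $\mathbf B$ to a subtorus of $\mathbf D$. The point is thus represented by some $z\in Z$ with $\mathbf D_z^0\ne1$. This group acts non-trivially on the fiber of every positive power of $L$, contradicting semistability. Hence all stabilizers of $\cF^{ss}$ are finite, and $\cF^{ss}$ is a proper Deligne--Mumford stack \cite[Remark 2.4]{ER}. Take
\[
\alpha\longmapsto\Bigl(\int_{\GL_n/\mathbf B}c_1(L)^r\Bigr)^{-1}\int_{\cF^{ss}}c_1(L)^r\cap q^*\alpha.
\]

Suppose that $\X$ is integral and $\dim X\le1$. Then $\pi$ is an isomorphism away from a finite set $E\subset X$. For $z\in E$, choose a chart (\ref{luna}) at $z$. A faithful representation of $H$ gives a vector bundle on $\X\times_XX'$. After deleting finitely many points of $X'$, we may assume that just one point $z'\in X'$ lies over $E$, that it lies over $z$, and that the bundle is trivial on the one-dimensional scheme $X'\setminus\{z'\}$. By \'etale descent it glues with a trivial bundle on $\pi^{-1}(X\setminus\{z\})$. All stabilizers of $\X$ act faithfully on the direct sum of these bundles over $z\in E$. The frame bundle of the sum is therefore an algebraic space, and $\X$ is a quotient stack. This proves (a).

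In (b), non-existence for $d\ge2$ follows from Theorem \ref{thm:main}. Suppose the stabilizers of $\X$ have dimension at most $1$. Let $\cU\subseteq\X$ be the open Deligne--Mumford substack where they are finite. For $u\in\cU$, put $w(u)=\frac12$ if $u$ lies over the closed set $\pi(\X\setminus\cU)$, and $w(u)=1$ otherwise. Define
\[
\pi_\sharp\colon Z_0(\cU)_\QQ\to Z_0(X)_\QQ,\qquad [u]\mapsto\frac{w(u)}{|\Aut u|}\,[\pi(u)].
\]
This commutes with \'etale base change on $X$. We claim that it preserves rational equivalence.

In a chart (\ref{luna}), put $\cU'=\cU\times_XX'$. We first construct an integer $N>0$ and a representable \'etale morphism $e\colon\cV\to\cU'$ such that the composite $s\colon\cV\to X'$ is proper and the geometric fiber of $e$ over $u$ has $Nw(u)$ points. If $H$ is finite, take $\cV=\cU'$ and $N=1$. Otherwise $H^0=\GG_m$ grades $R$. Let $Z^+$ and $Z^-$ be the complements of $V(R_{>0})$ and $V(R_{<0})$ in $\Spec R$, and take
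\[
\cV=[Z^+/\GG_m]\sqcup[Z^-/\GG_m],\qquad N=2[H:H^0].
\]
The two parts of $\cV$ are proper over their coarse spaces $\Proj\bigoplus_{n\ge0}R_{\pm n}$, hence over $X'$. A non-fixed point lies in exactly one of $Z^\pm$ if its orbit closure contains a fixed point, and in both otherwise. This gives the required fiber count. It follows that $\pi_\sharp=N^{-1}s_*e^*$ over $X'$.

Let $\phi$ be a non-zero rational function on a one-dimensional integral closed substack $\cW\subseteq\cU$ with generic point $\eta$, and let $Y$ be the closure of $\pi(\cW)$. The formula for the proper pushforward of a principal divisor \cite[\S3]{Vis} gives
\[
\pi_\sharp\dv(\phi)=
\begin{cases}
0&\text{if }\dim Y=0,\\[2pt]
\dfrac{w(\eta)}{|\Aut\eta|}\,\dv\bigl(\Nm_{k(\cW)/k(Y)}\phi\bigr)&\text{if }\dim Y=1
\end{cases}
\]
in each chart, because $e$ has degree $Nw(\eta)$ over the generic points of $\cW\times_XX'$. An equality of cycles can be checked \'etale locally, so the claim follows.

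Let $\deg_\X$ be the composite $A_0(\X)\to A_0(\cU)_\QQ\xrightarrow{\pi_\sharp}A_0(X)_\QQ\to\QQ$. Ordinary points have degree $1$. Each closed fiber of $\pi$ has a unique closed point, so a $k$-point $u\in\cU$ has $w(u)=\frac12$ exactly when its closure in $\X$ contains a point with infinite stabilizer. This condition is unchanged on passing to a closed substack containing $u$, which gives (\ref{compat}).
\end{proof}

\begin{remark}
One motivation in \cite{EGS} is a Hirzebruch--Riemann--Roch formula. On the stack $\X\to\PP^2$ of Theorem \ref{thm:main}, there is no formula $\chi(L)=\deg(\operatorname{ch}(L)\cap t)_0$ for line bundles $L$, whatever class $t\in\prod_jA_j(\X)_\QQ$ and homomorphism $\deg\colon A_0(\X)_\QQ\to\QQ$ one chooses. Indeed, $A_j(\X)=0$ for $j>2$, the group $A_2(\X)$ is generated by $[\X]$, and $c_1(\pi^*\cO(1))^2\cap[\X]=[x]=0$. For $L=\pi^*\cO(n)$, the right side is therefore a polynomial of degree at most $1$ in $n$. The left side is $\binom{n+2}{2}$.
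\end{remark}

\begin{remark}
For general $X$, one cannot make all ordinary points vanish at once. If $X$ is a smooth complex projective surface with $p_g>0$, then $A_0(X\setminus C)\ne0$ by Mumford's theorem \cite{Mum}, so some ordinary point has non-zero class already on $X\setminus C$. Even for $X=\PP^2$, we do not assert that $A_0(\X)=0$, since this group also contains the classes of curves with one-dimensional generic stabilizer. We do not know whether $A_0$ can vanish for a stack with a proper good moduli space and an ordinary point.

In \cite[Remark 3]{EGS} it is suggested that (\ref{compat}) does not determine the degree of such a curve. By Theorem \ref{thm:zero}, that degree must be zero once (\ref{compat}) is imposed on all smooth toric stacks with proper good moduli space. We make no claim when it is imposed only on closed substacks of the example in \cite{EGS}.
\end{remark}

\begin{remark}
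The combinatorial input to Theorem \ref{thm:main} is the pair of subdivisions below. The five cones are equivalent under $\SL_2(\ZZ)$, so an invariant additive notion of angle must give the whole plane angle zero. The charts $\X_p$ turn subdivisions into sums of cycles, and tame symbols turn the five lattice automorphisms into rational equivalences.
\[
\begin{tikzpicture}[baseline=0pt,scale=1.1]
\fill[lightgray] (0,0) rectangle (1.3,1.3);
\draw[thick,->] (0,0)--(1.4,0);
\draw[thick,->] (0,0)--(0,1.4);
\draw[thick,->] (0,0)--(-1,-1);
\node at (.65,.65) {$\sigma_1$};
\node at (-.7,.3) {$\sigma_2$};
\node at (.3,-.65) {$\sigma_3$};
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[baseline=0pt,scale=1.1]
\fill[lightgray] (0,0) rectangle (1.3,1.3);
\draw[thick,->] (0,0)--(1.4,0);
\draw[thick,->] (0,0)--(0,1.4);
\draw[thick,->] (0,0)--(1.35,1.35);
\node at (.92,.35) {$\sigma_4$};
\node at (.38,.95) {$\sigma_5$};
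\end{tikzpicture}
\]
\end{remark}

\begin{thebibliography}{AHR20}

\bibitem[Alp13]{Alp} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem[AHR20]{AHR} J.~Alper, J.~Hall, and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020), 675--738.

\bibitem[AH06]{AH} K.~Altmann and J.~Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. \textbf{334} (2006), 557--607.

\bibitem[EGS13]{EGS} D.~Edidin, A.~Geraschenko, and M.~Satriano, \emph{There is no degree map for 0-cycles on Artin stacks}, Transform. Groups \textbf{18} (2013); arXiv:1208.3239.

\bibitem[EG98]{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[EM13]{EM} D.~Edidin and Y.~More, \emph{Integration on Artin toric stacks and Euler characteristics}, Proc. Amer. Math. Soc. \textbf{141} (2013); arXiv:1201.2104.

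\bibitem[ER21]{ER} D.~Edidin and D.~Rydh, \emph{Canonical reduction of stabilizers for Artin stacks with good moduli spaces}, Duke Math. J. \textbf{170} (2021); arXiv:1710.03220.

\bibitem[ES20]{ES} D.~Edidin and M.~Satriano, \emph{Towards an intersection Chow cohomology theory for GIT quotients}, Transform. Groups \textbf{25} (2020); arXiv:1707.05890.

\bibitem[GS82]{GS} V.~Guillemin and S.~Sternberg, \emph{Geometric quantization and multiplicities of group representations}, Invent. Math. \textbf{67} (1982), 515--538.

\bibitem[Kir85]{Kir} F.~Kirwan, \emph{Partial desingularisations of quotients of nonsingular varieties and their Betti numbers}, Ann. of Math. \textbf{122} (1985), 41--85.

\bibitem[Kre99]{Kre} A.~Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. \textbf{138} (1999), 495--536.

\bibitem[Mum69]{Mum} D.~Mumford, \emph{Rational equivalence of 0-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1969), 195--204.

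\bibitem[Ros96]{Ros} M.~Rost, \emph{Chow groups with coefficients}, Doc. Math. \textbf{1} (1996), 319--393.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes II}, Lecture Notes in Math. 152, Springer, 1970.

\bibitem[Vis89]{Vis} A.~Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. \textbf{97} (1989), 613--670.

\end{thebibliography}
\end{document}
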